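\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\lb}{\mathsf{lb}}
\newcommand{\ttable}{\mathsf{tt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}
\title{\textbf{\textsc{Efficient Adversaries, Simplified}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khaniki, Pich and Sokolov call a proof complexity lower bound constructive if it comes with an efficient adversary in a game in the style of Pudl\'ak and Buss. They show that constructive Extended Frege lower bounds for formulas expressing circuit lower bounds would have unlikely algorithmic consequences, while Razborov's $\Res(k)$ lower bound for Nisan--Wigderson generators is constructive. We give simpler proofs of both theorems with no loss in the parameters. The first follows from one short lemma, without bounded arithmetic. For the second we use an adversary that keeps no state. Its analysis needs no earlier result from proof complexity, and reproves Razborov's bound along the way.
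\end{abstract}

\section{Introduction}

Natural proofs explain the difficulty of circuit lower bounds: a sufficiently constructive lower bound would give an algorithm that is not believed to exist \cite{RR}. Khaniki, Pich and Sokolov \cite{KPS} proposed a counterpart for proof complexity, based on the game of Pudl\'ak and Buss \cite{PB}. Many lower bounds describe how to walk from the last line of a refutation to an initial formula through lines that are declared false. An \emph{efficient adversary} makes these declarations with small randomized circuits. It has to succeed on each short refutation, whatever set of formulas is being refuted.

The case for this notion has two halves. Efficient adversaries for Extended Frege ($\EF$) yield surprising algorithms, and known lower bounds do have efficient adversaries. The main example for the second half is Razborov's lower bound for $\Res(k)$ \cite{Raz}, whose formulas are tied to circuit lower bounds. It also has the longest proof in \cite{KPS}.

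\subsection{Our contribution}

We begin with the barrier, \cite[Theorems 1, 2 and 6]{KPS}.

\begin{theorem}[From adversaries to algorithms -- Informal, cf.\ Theorem \ref{t:ef}]\ \newline
If the canonical pair of $\EF$ is hard and $\EF$ proves the correctness of anticheckers for $\SAT$, then the succinct circuit lower bound formulas for $\SAT$ have no efficient $\EF$-adversary. For the truth-table formulas, it suffices to assume $\SAT\notin\mathsf{P/poly}$.
\end{theorem}

We derive both parts from one observation: an adversary for $\Phi$ has to answer correctly any question that $\Phi$ settles by a short derivation. In the first part the question is the one used in \cite{KPS}, and we only merge their cases into a single argument. In the second part we ask for the output of the alleged circuit. This removes the search-to-decision reduction, its formalization in $\mathsf{S}^1_2$, and the propositional translation.

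\medskip
\noindent\textbf{The constructive lower bound.} The larger simplification concerns \cite[Theorems 3 and 7]{KPS}.

\begin{theorem}[Constructive $\Res(k)$ lower bound -- Informal, cf.\ Theorem \ref{t:res}]\ \newline
Let $Ax=b$ be a linear system whose matrix is an $(r,d)$-lossless expander with sufficiently heavy rows. Its encoding in $N$ variables has a $\Res(k)$-adversary of size $N^{O(r)}$ that survives each refutation of size $2^{r/2^{O(dk)}}$ with high probability.
\end{theorem}

The proof in \cite{KPS} goes through Razborov's argument with changed constants, including its transformation to protected DNFs and its switching lemma. The adversary then carries a partial solution from round to round. It guesses the rule being applied, rebuilds the inference as a narrow Resolution derivation, and walks through that derivation.

Our adversary answers 0 exactly when a small locally consistent assignment rules out every term of the query. No proof is transformed or simulated. To analyse it, we record both the literals of a term and the variables that should stay unset near it in a single \emph{pattern} over $\{0,1,*\}$. The switching lemma then concerns fully independent coins, and we prove it in full. We import only Janson's inequality and the value of the median of a binomial distribution.

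We do not treat the two pigeonhole examples, \cite[Theorems 4 and 5]{KPS}.

\subsection{Related work}

\noindent\emph{Small restrictions.} Switching lemmas for small restrictions were introduced by Segerlind, Buss and Impagliazzo \cite{SBI}. Razborov \cite{Raz} reduced their loss to $2^{O(k)}$. Our Lemma \ref{l:switch} is a variant of his lemma, and we claim no priority for its bound or for the use of Janson's inequality. The idea of a restriction that cuts each equation into pieces which still expand is also his.

\smallskip
\noindent\emph{Closure and local consistency.} Closures in expanders go back to Alekhnovich and Razborov \cite{AR}, and were used for $\Res(k)$ by Alekhnovich \cite{Ale} and by Sofronova and Sokolov \cite{SS}. Our local assignments form a strategy in the sense of Atserias and Dalmau \cite{AD}. Lemma \ref{l:extend} is the boundary argument of Ben-Sasson and Wigderson \cite{BW}.

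\smallskip
\noindent\emph{Adversaries.} The model and both target theorems come from \cite{KPS}, where M\"uller is credited with simplifying an earlier proof of the barrier. We know of no other proofs of these theorems.

\subsection{Open problems}

Our $\Res(k)$-adversary searches through all small assignments, so it is larger than the refutations it survives.

\begin{problem}
Does Theorem \ref{t:res} hold with an adversary of size $\poly(N,m')$, where $m'$ is the length of its input?
\end{problem}

\section{From adversaries to separating circuits}\label{s:ef}

\noindent\textbf{Adversaries.} We recall \cite[Definitions 1 and 2]{KPS}. An adversary answers each queried line with a bit. The answer may depend on the history of the game and on a random string, which has an arbitrary distribution and is shared by all rounds. The adversary has \emph{size} $v$ if, for each way of splitting $m'$ input bits into a history and a query, the answer is computed by a circuit of size $v(m')$. We take $v$ to be nondecreasing and count inputs in the size, so $v(m')\ge m'$. The adversary is \emph{for} $\Phi$ if it always answers 0 to the contradiction $0$ and 1 to the members of $\Phi$.

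Let $\pi$ be a refutation of any set of formulas. The adversary starts at the last line. At a line obtained by an inference, it moves to the first premise that it answers by 0, and this answer is added to the history. If there is no such premise, $\pi$ \emph{catches} it. Axioms count as inferences without premises. The adversary \emph{survives} if it reaches an initial formula. In $\EF$, a query comes with the extension axioms that recursively define its extension variables.

An adversary for $\Phi$ never moves to a member of $\Phi$. So it is caught whenever it enters a subderivation whose initial formulas all lie in $\Phi$.

\medskip
\noindent\textbf{Formulas.} The formula $\neg\lb_A(\SAT,s)[B]$ says that the variables $B$ encode an $s$-size circuit that agrees with $\SAT$ on $A\subseteq\{0,1\}^n$. The correct values are hardwired. We write $\ttable(\SAT,s)$ when $A=\{0,1\}^n$. The formula $\SAT(z,y)$ says that $y$ satisfies the formula $z$. Circuits are written with extension variables. As in \cite{KPS} the encodings are the natural ones, and we use three routine properties of them in an $\EF$ system $P$.
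\begin{itemize}
\item[(i)] If $a$ satisfies $z$, then $\SAT(z,a)$ has a $\poly(n)$-size proof, by evaluating the gates.
\item[(ii)] If $z$ has a $w$-size refutation, then $\neg\SAT(z,y)$ has a $\poly(w+n)$-size proof. Indeed, $\SAT(z,y)\to z(y)$ is proved by induction on the subformulas of $z$.
\item[(iii)] Let $U(z,B)$ be a $\poly(s)$-size circuit evaluating $B$ on $z$. For each $z$, the statement that $U(z,B)$ is the correct bit has a $\poly(2^n+s)$-size derivation from $\neg\ttable(\SAT,s)$, since it is what one of the conjuncts asserts.
\end{itemize}

\begin{theorem}[{\cite[Theorem 6]{KPS}}]\label{t:ef}\ \newline
For each $\EF$ system $P$ there is $K$ such that the following holds for all $v$, $w$ and $n<s\le t\le u$. Consider two conditions.
\begin{itemize}
\item[1.] No circuit of size $(n\cdot v(t^K))^K$ accepts every satisfiable $z\in\{0,1\}^n$ and rejects every $z$ that has a $w$-size $P$-refutation.
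\item[2.] There are a $t$-size set $A\subseteq\{0,1\}^n$ and a $t$-size circuit $F$ such that for each $z\in\{0,1\}^n$ there is a $u$-size $P$-proof of
\[\neg\lb_A(\SAT,s)[B]\wedge\SAT(z,y)\to\SAT(z,F(z,B)).\]
\end{itemize}
Then:
\begin{itemize}
\item[a)] If 1 and 2 hold, each randomized $v$-size adversary for $\neg\lb_A(\SAT,s)$ is caught with probability $\ge 1/2-1/n$ by some $P$-refutation of size $(w+u)^K$.
\item[b)] If 1 holds, or merely $\SAT$ has no circuit of size $(n\cdot v(t^K))^K$, each randomized $v$-size adversary for $\neg\ttable(\SAT,s)$ is caught with probability $\ge 1/2-1/n$ by some $P$-refutation of size $(2^n+s)^K$.
\end{itemize}
\end{theorem}

As $s\le u$, Item b) includes both forms of the corresponding item in \cite{KPS}. We write $\psi^1$ for $\psi$ and $\psi^0$ for $\neg\psi$.

\begin{lemma}\label{l:ask}
Let $Y_0,Y_1\subseteq\{0,1\}^n$ be disjoint. Let $G$ be a $g$-size circuit whose inputs are $z$ and variables of $\Phi$, and let $\psi_z$ be its output when $z$ is fixed. Suppose that $\psi_z^b$ has a $q$-size $P$-derivation from $\Phi$ whenever $z\in Y_b$. Then for each $v$-size adversary for $\Phi$, either some refutation of size $\poly(q+g)$ catches it with probability $\ge1/2-1/n$, or a circuit of size $\poly(n,v(\poly(g)))$ outputs $b$ on $Y_b$ for $b=0,1$.
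\end{lemma}

\begin{proof}
Fix a constant-size derivation of $0$ from $p$ and $\neg p$, and let $\Gamma_z$ be its instance with $\psi_z$ in place of $p$. Let $D(z)$ run the adversary on $\Gamma_z$, and output 1 if the walk ends at $\neg\psi_z$ and 0 otherwise. This takes $O(1)$ queries of length $\poly(g)$, so $D$ is a randomized circuit of size $\poly(v(\poly(g)))$.

For $z\in Y_b$, extend $\Gamma_z$ to a refutation $\pi_z$ of $\Phi\cup\{0\}$ by deriving $\psi_z^b$ from $\Phi$ and $\psi_z^{1-b}$ from the initial formula $0$. While it is inside $\Gamma_z$, the adversary sees nothing of these additions. It can survive $\pi_z$ only by leaving $\Gamma_z$ through $\psi_z^{1-b}$, and then $D(z)=b$.

So unless some $\pi_z$ is the required refutation, $D$ is correct on each $z\in Y_0\cup Y_1$ with probability $>1/2+1/n$. The majority of $n^3$ independent runs errs with probability $<2^{-n}$, and some choice of the random strings works for all $z$, as in \cite{Adl}.
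\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ef}]
Let $Y_1$ be the set of satisfiable $z$.

For a), let $Y_0$ be the set of $z$ with $w$-size refutations, and let $G=\SAT(z,F(z,B))$. If $z\in Y_1$, we derive $\psi_z$ by substituting a satisfying assignment for $y$ in Condition 2 and using (i). If $z\in Y_0$, we derive $\neg\psi_z$ by substituting $F(z,B)$ for $y$ in (ii). Here $g=\poly(t)$ and $q=\poly(w+u)$.

For b), let $Y_0$ be the complement of $Y_1$, let $G=U(z,B)$, and use (iii). Here $g=\poly(s)$ and $q=\poly(2^n+s)$. A circuit for $\SAT$ would violate Condition 1, because $P$ is sound.

In both cases the hypothesis excludes the second alternative of Lemma \ref{l:ask}, once $K$ is large enough.
\end{proof}

\begin{remark}
Item b) has little to do with $\EF$ or $\SAT$. Suppose that $\neg\ttable(f,s)$ contains the unit clauses $o_z^{f(z)}$, where the output variable $o_z$ is named by $z$. An adversary for this formula that survives the Resolution step from $o_z$ and $\neg o_z$ to $0$ answers $f(z)$ to $o_z$. So for $f\notin\mathsf{P/poly}$, even Resolution has no adversary of size polynomial in its queries. For such $f$ and such encodings, this answers negatively a question on $\Res(k)$-adversaries in \cite[Section 1.3]{KPS}.
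\end{remark}

\section{An efficient adversary for Razborov's lower bound}\label{s:res}

Let $A$ be a 0-1 matrix with $m$ rows, and let $J_i$ be the set of columns with a 1 in row $i$. For a set $R$ of rows, $\partial R$ is the set of columns that lie in $J_i$ for exactly one $i\in R$. The matrix is an \emph{$(r,d)$-lossless expander} if
\[\sum_{i\in R}|J_i|-|\partial R|\le d|R|\qquad\text{whenever }|R|\le r.\]
List each $J_i$ in any order as $j_1,\dots,j_\ell$. The formula $\tau(A,b)$ consists of the clauses of width $\le3$ that express the constraints
\[y_{i,0}=0,\qquad y_{i,p}=y_{i,p-1}\oplus x_{j_p}\quad(1\le p\le\ell),\qquad y_{i,\ell}=b_i.\]
It makes no difference whether $y_{i,0}$ is replaced by $0$ in the step $p=1$. We identify the column $j$ with the variable $x_j$, and a consistent term with the partial assignment that satisfies it.

The lines of $\Res(k)$ are $k$-DNFs. Its rules are weakening, AND-introduction, AND-elimination and cut, possibly with axioms $x\vee\neg x$. We use only the following property of them.
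\begin{itemize}
\item[(R)] Each inference has a set $X$ of at most $k$ variables such that every assignment to $X$ either satisfies a term of the conclusion, or falsifies all terms of some premise that are not terms of the conclusion.
\end{itemize}
For weakening take $X=\emptyset$. In the other cases take the variables of the principal term. Property (R) is preserved when variables are replaced by constants. Our adversary first replaces all variables foreign to $\tau(A,b)$ by $0$, so we may assume that there are none.

\begin{theorem}[Efficient adversary for $\Res(k)$]\label{t:res}\ \newline
There is an absolute constant $c$ such that the following holds for all positive integers $r,d,k$. Let $A$ be an $(r,d)$-lossless expander with $m$ rows and $|J_i|\ge12d\log_2(2m)$ for all $i$, and let $\tau(A,b)$ have $N$ variables. Then $\tau(A,b)$ has a randomized $\Res(k)$-adversary of size $\poly(N^r,m')$ that ignores the history, and that each $\Res(k)$-refutation $\pi$ of any set of formulas catches with probability at most
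\[6\,|\pi|\,2^{-r/2^{cdk}}.\]
Here $m'$ is the input length and $|\pi|$ is the number of lines.
\end{theorem}

A refutation of $\tau(A,b)$ itself always catches the adversary, so Razborov's lower bound follows. So does the theorem of \cite{KPS} on the formulas $\tau_W(A,b)$.

\begin{corollary}[{\cite[Theorem 7]{KPS}}]
Fix $\gamma<1$, $a\ge1$, $\epsilon>0$, a sufficiently small $\delta>0$ and a sufficiently large $d$. Let $n$ be large, $n^2\le t\le2^n$, $r=t^\delta$, $k=\epsilon\log t$ and $|W|\le t^a$. Then $\tau_W(A,b)$ has a $\poly(t^{rad},m')$-size randomized $\Res(k)$-adversary that survives each refutation of size $\frac{1-\gamma}{8}2^{r/2^{O(k(d+2))}}$ with probability $\ge\gamma$.
\end{corollary}

\begin{proof}
By its definition, $\tau_W(A,b)$ is a formula $\tau(A^-,b^-)$ of size $\poly(t,|W|)=t^{O(a)}$. The matrix $A^-$ is obtained by deleting rows from an $(r,d+2)$-lossless expander whose rows have at least $t^\delta$ ones. Deleting rows preserves expansion, and $t^\delta\ge12(d+2)\log_2(2m)$ for large $n$. Apply Theorem \ref{t:res} with $\lfloor r\rfloor$, $d+2$ and $\lfloor k\rfloor$.
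\end{proof}

The rest of the section proves Theorem \ref{t:res}. We choose a restriction that leaves the system locally consistent and satisfies each plausible term with probability $2^{-O(dk)}$. The switching lemma then shows that a small reason for a line to be false can always be made smaller. This pays for the $k$ variables inspected at each inference.

\subsection{Segments and the restriction}

An \emph{interval} consists of consecutive steps $p+1,\dots,p'$ of a row $i$. Its variables are its columns, its two \emph{ends} $y_{i,p}$ and $y_{i,p'}$, and the \emph{interior} $y$-variables between them. Its \emph{constraints} are the constraints of row $i$ on these variables.

Consider a family of $q\le r$ intervals, no two of which share a step. A column of a member is \emph{private} if no other member contains it. Then
\begin{equation}\label{e:exp}
\text{there are at most $dq$ pairs (member, non-private column of that member).}
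\end{equation}
Indeed, the family lies in a set $R$ of at most $q$ rows. Distinct pairs give distinct incidences $j\in J_i$ with $i\in R$ and $j\notin\partial R$, and expansion allows at most $d|R|$ of these.

Divide each row, once and for all, into intervals with between $6d$ and $12d$ columns, called \emph{segments}. A segment has at most $25d$ variables. A set $Q$ of variables is \emph{closed} if every segment with more than $2d$ columns in $Q$ has all its variables in $Q$.

\begin{lemma}\label{l:close}
A set $Q$ of at most $r$ variables can be enlarged, by adding whole segments, to a closed set of size at most $26|Q|$.
\end{lemma}

\begin{proof}
Add offending segments one at a time. Suppose that $q$ have been added, where $1\le q\le r$. There are more than $2dq$ pairs (added segment, column of it that was already present). By \eqref{e:exp}, more than $dq$ of these pairs have a private column. These columns are distinct and must come from $Q$, so $dq<|Q|$. Hence the process stops before $q=r$, having added at most $25|Q|$ variables.
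\end{proof}

\noindent\textbf{The restriction.} Let $\omega$ give each variable an independent uniform value in $\{0,1,*\}$. A segment is \emph{good} if $\omega$ gives $*$ to at least $2d$ of its columns. The restriction $\rho$ makes the following assignments and no others.
\begin{itemize}
\item[$\circ$] It gives the two ends of each row $i$ their required values $0$ and $b_i$.
\item[$\circ$] It sets each column $x$ with $\omega(x)\ne*$ to $\omega(x)$.
\item[$\circ$] If $y$ is the right end of a good segment, some later segment of the same row is good, and $\omega(y)\ne*$, it sets $y$ to $\omega(y)$.
\end{itemize}

Call $\omega$ \emph{regular} if every row has a good segment. A segment is good with probability $\ge1/2$, because $\mathrm{Bin}(6d,1/3)$ has median $2d$ \cite{KB}. Each row has at least $\log_2(2m)$ segments, and they are independent. So $\omega$ is regular with probability $\ge1/2$.

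The $y$-variables set by $\rho$ cut the rows into intervals, called \emph{pieces}. Each piece is a union of segments. If $\omega$ is regular, every piece contains a good segment: the last piece of a row contains its last good segment, and every other piece ends with a good segment. Thus every piece has at least $2d$ columns not set by $\rho$.

\medskip
\noindent\textbf{Patterns.} A \emph{pattern} $P$ is a partial map from the variables to $\{0,1,*\}$. Assignments are always Boolean. An assignment $\alpha$ \emph{contradicts} $P$ if one of them gives some variable the value 0 and the other gives it 1. We say that $\alpha$ \emph{activates} $P$ if
\begin{center}
$\dom\,\alpha$ is closed, $\alpha$ does not contradict $P$, and $\omega$ agrees with $P$ on $\dom P\setminus\dom\,\alpha$.
\end{center}

Assume $25dk\le r$, and let $T$ be a consistent term with at most $k$ literals. Take the variables of $T$, add for each $y$-variable among them a segment containing it, and apply Lemma \ref{l:close}. This gives a closed set $S_T$ of size at most $650dk$.

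Call a segment \emph{covered} if all its variables lie in $S_T$. Every $y$-variable of $S_T$ lies in a covered segment. A \emph{guard} is an uncovered segment next to a covered one in the same row. Each covered segment has at least $5d$ interior variables of its own, so the guards have at most $2\cdot12d\cdot|S_T|/(5d)\le5|S_T|$ columns in total.

Let $\eta$ be any assignment to $S_T$ that extends $T$ and satisfies the constraints of the covered segments. Define $P_\eta$ to be $\eta$ on $S_T$, and $*$ on the columns of guards that lie outside $S_T$. These are the \emph{patterns of $T$}. Each has at most $4000dk$ variables.

\begin{lemma}\label{l:active}
Suppose that $\alpha$ activates a pattern $P_\eta$ of $T$. If a total assignment $\xi$ extends $\alpha$ and $\rho$ and satisfies the constraints of the covered segments, then $\xi$ extends $\eta$, and hence $T$.
\end{lemma}

\begin{proof}
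Let $Q=\dom\,\alpha$. Each column in $S_T$ is given its $\eta$-value by $\alpha$ if it lies in $Q$, and by $\rho$ otherwise. Now take a maximal run of consecutive covered segments in a row. Both $\xi$ and $\eta$ satisfy its constraints, and they agree on its columns. So it suffices to find one $y$-variable of the run on which they agree.

An end of the row will do, and so will a $y$-variable in $Q$. If the run has neither, it has a guard on each side. Neither guard is contained in $S_T$. Neither is contained in $Q$, since each shares an end with the run. As $S_T$ and $Q$ are closed, each guard has at least $6d-2d-2d=2d$ columns outside $S_T\cup Q$. There $\omega=P_\eta=*$, so both guards are good. Hence $\rho$ sets the left end $y$ of the run to $\omega(y)=\eta(y)$.
\end{proof}

\subsection{Switching patterns}

We use Janson's inequality in the following form \cite[Theorem 2.18]{JLR}. Let $Z$ be a random set that includes elements independently, and let $A_1,\dots,A_M$ be nonempty sets. Put $\mu=\sum_i\Pr[A_i\subseteq Z]$. Let $\overline\Delta$ be the sum of $\Pr[A_i\cup A_j\subseteq Z]$ over all ordered pairs with $A_i\cap A_j\ne\emptyset$, including $i=j$. Then $Z$ contains no $A_i$ with probability at most $\exp(-\mu^2/\overline\Delta)$.

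\begin{lemma}\label{l:janson}
Let $P_1,\dots,P_M$ be patterns with at most $w$ variables each, where $w\ge1$. Let $o_{ij}$ be the number of variables shared by $P_i$ and $P_j$. If
\[\sum_{i<j,\ o_{ij}>0}9^{o_{ij}}\le M\,18^w,\]
then $\omega$ extends no $P_i$ with probability at most $\exp(-M/(3\cdot18^w))$.
\end{lemma}

\begin{proof}
Pad each $P_i$ with fresh variables so that it has exactly $w$, and extend $\omega$ to them. The sum $\Delta$ of $9^{o_{ij}}$ over all ordered pairs with $o_{ij}>0$, including $i=j$, is at most $3M18^w$.

For a total map $\sigma$ into $\{0,1,*\}$, let $H_\sigma=\{i: P_i\subseteq\sigma\}$. Let $E_\sigma$ be the sum of $3^{o_{ij}}$ over $i,j\in H_\sigma$ with $o_{ij}>0$. If $H_\sigma\ne\emptyset$, apply Janson's inequality to the set where $\omega$ agrees with $\sigma$ and to the domains of the patterns indexed by $H_\sigma$. It bounds our probability by $\exp(-|H_\sigma|^2/E_\sigma)$.

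For uniform $\sigma$ we have $\mathbb E|H_\sigma|^2\ge(M3^{-w})^2$ and $\mathbb EE_\sigma\le9^{-w}\Delta$. So some $\sigma$ with $H_\sigma\neq\emptyset$ has $|H_\sigma|^2/E_\sigma\ge M^2/\Delta\ge M/(3\cdot18^w)$.
\end{proof}

Put $\kappa=3\cdot3600$. In the next lemma, a branch of a decision tree is identified with the assignment that consists of $\alpha$ and the answers along the branch.

\begin{lemma}[Switching]\label{l:switch}
Let $w\ge0$ and $\lambda\ge1$ be integers with $\lambda\kappa^w\le r$. Let $\alpha$ be an assignment with closed domain $Q$, where $|Q|\le\lambda$. Let $\mathcal P$ be a family of patterns, each with at most $w$ variables outside $Q$.

With probability $\ge1-e^{-\lambda}$ over $\omega$, there is a decision tree of depth $\le\lambda\kappa^w$ on the variables outside $Q$ in which each branch either contradicts every member of $\mathcal P$, or contains an assignment that activates some member of $\mathcal P$.
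\end{lemma}

\begin{proof}
We use induction on $w$. Discard the patterns that $\alpha$ contradicts. If none is left, or if one of the rest has no variable outside $Q$, the tree with no queries works. This covers $w=0$. From now on, count only variables outside $Q$.

We choose patterns $P_1,P_2,\ldots\in\mathcal P$ greedily, allowing repetitions and without looking at $\omega$. At any moment, the \emph{degree} of a variable is the number of patterns chosen so far that contain it. For $1\le s\le w$, let $V_s$ be the set of variables of degree at least $18^{w-s}$. A pattern may be chosen next if
\[\text{for every $s$, it has fewer than $s$ variables in $V_s$.}\]
Stop when $M=3\lambda18^w$ patterns have been chosen, or when no choice is possible.

\medskip
\noindent\emph{Case I: $M$ patterns are chosen.} At the moment $P_j$ is chosen, list its variables $u_1,u_2,\dots$ in order of non-increasing degree. Then $u_s\notin V_s$, for otherwise $u_1,\dots,u_s$ would all lie in $V_s$. So fewer than $18^{w-s}$ earlier patterns contain $u_s$. If $u_s$ is the last variable of the list that an earlier $P_i$ contains, then $o_{ij}\le s$. Therefore
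\[\sum_{i<j,\ o_{ij}>0}9^{o_{ij}}\le\sum_{s=1}^w18^{w-s}9^s\le18^w\qquad\text{for each }j.\]
By Lemma \ref{l:janson}, with probability $\ge1-e^{-\lambda}$ the map $\omega$ agrees with some $P_j$ outside $Q$. Then $\alpha$ activates $P_j$, and no query is needed.

\medskip
\noindent\emph{Case II: the process stops earlier.} Now $\mathcal P=\mathcal P_1\cup\dots\cup\mathcal P_w$, where each member of $\mathcal P_s$ has at least $s$ variables in the final set $V_s$. We claim that
\[|V_s|\le\frac{2sM}{18^{w-s}}=6s\lambda18^s.\]
For $s=w$ this follows from $|V_w|\le wM$. For $s<w$, each variable of $V_s$ was used at least $18^{w-s}-18^{w-s-1}\ge18^{w-s}/2$ times while it already belonged to $V_{s+1}$. Each choice used at most $s$ such variables, which proves the claim.

Put $\lambda_s=3600^s\lambda$, which is at most $r$. Lemma \ref{l:close} gives a closed set $Q_s\supseteq Q\cup V_s$ with
\[|Q_s|\le26(\lambda+6s\lambda18^s)\le\lambda_s-\lambda-s.\]
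Members of $\mathcal P_s$ have at most $w-s$ variables outside $Q_s$. For each $s$ and each extension of $\alpha$ to $Q_s$, apply the induction hypothesis to $\mathcal P_s$ with parameters $w-s$ and $\lambda_s$. The probability that any of these applications fails is at most
\[\sum_s2^{|Q_s|}e^{-\lambda_s}\le\sum_se^{-\lambda-s}\le e^{-\lambda}.\]
If none fails, build the tree as follows. For $s=1,\dots,w$ in turn, query $Q_s$ and then follow the tree obtained for $\mathcal P_s$ and these answers, skipping repeated queries. The depth is at most
\[\sum_s2\lambda_s\kappa^{w-s}=2\lambda\kappa^w\sum_s3^{-s}\le\lambda\kappa^w.\]
A branch that contains no activating assignment contradicts all of $\mathcal P_s$ for each $s$, as required.
\end{proof}

\subsection{Local assignments and the adversary}

Fix a regular $\omega$. For a set $I$ of pieces, an \emph{$I$-solution} is a total assignment that extends $\rho$ and satisfies the constraints of the pieces in $I$. A partial assignment is \emph{local} if it extends to an $I$-solution for every $I$ with $|I|\le r/2$. Every part of a local assignment is local.

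\begin{lemma}\label{l:extend}
The empty assignment is local. A local assignment of size at most $r/4$ has a local extension to any further variable.
\end{lemma}

\begin{proof}
Let $\alpha$ be any assignment. Suppose that $|I|\le r$ and that $I$ is minimal such that $\alpha$ extends to no $I$-solution. We show that $|I|\le2|\alpha|$.

Each piece has at least $2d$ columns not set by $\rho$. By \eqref{e:exp}, at least half of the pieces in $I$ have such a column that is private. Select one for each of these pieces. If $|I|>2|\alpha|$, then for one of these pieces $\alpha$ sets neither the selected column nor any interior variable. By minimality, $\alpha$ extends to a solution for the other pieces of $I$. Change the selected column if necessary, so that the parity of the piece matches its two ends, and recompute its interior variables. The result is an $I$-solution extending $\alpha$, a contradiction.

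For $\alpha=\emptyset$ the bound forces $I=\emptyset$. This is impossible, so $\emptyset$ is local. Now let $\alpha$ be local with $|\alpha|\le r/4$, and suppose that its two extensions to some variable fail on $I_0$ and $I_1$. Then $\alpha$ fails on $I_0\cup I_1$, and hence on a subset of size at most $2|\alpha|\le r/2$. This contradicts locality.
\end{proof}

\noindent\textbf{The adversary.} Put
\[w=4000dk,\qquad\lambda=\lfloor r/(16\kappa^w)\rfloor,\qquad h=\lambda\kappa^w,\]
and choose $c$ so that $2^{cdk}\ge16\kappa^w$. If $\lambda=0$, the bound in Theorem \ref{t:res} exceeds 1, and we answer 0 only to the empty DNF. Otherwise $k\le w\le h\le r/16$. All assignments that we extend below have size at most $2h+k+w\le r/4$, so Lemma \ref{l:extend} always applies.

Say that $\alpha$ \emph{refutes} a $k$-DNF $F$ if $\alpha$ is local and there is no term $T$ of $F$ for which $\alpha\cup T$ is a local assignment. Every local extension of $\alpha$ then refutes $F$ too. The adversary samples $\omega$ conditioned on being regular, and
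\begin{center}
\emph{answers $0$ to $F$ if and only if some assignment of size at most $h$ refutes $F$.}
\end{center}

Call $F$ \emph{switched} if the tree of Lemma \ref{l:switch} exists for the empty assignment and the family of all patterns of terms of $F$. After the conditioning, a given $F$ fails to be switched with probability at most $2e^{-\lambda}$.

\begin{lemma}\label{l:shrink}
If $F$ is switched and some $\alpha$ of size at most $h+k$ refutes $F$, then the adversary answers $0$ to $F$.
\end{lemma}

\begin{proof}
Extend $\alpha$ locally, one query at a time, until it contains a branch $\beta$ of the tree. Then $\beta$ is local and $|\beta|\le h$. Note that for any term $T$ the covered segments lie in at most $w\le r/2$ pieces. So every local assignment extends to a total one that extends $\rho$ and satisfies their constraints.

Suppose that a part of $\beta$ activates a pattern of a term $T$. Extend $\alpha\cup\beta$ locally to $S_T$. By Lemma \ref{l:active} this extension contains $T$, so $\alpha\cup T$ is local. This is impossible. Hence $\beta$ contradicts all the patterns.

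It follows that $\beta$ refutes $F$. Indeed, if $\beta\cup T$ were local for a term $T$, we could extend it locally to $S_T$. The values $\eta$ on $S_T$ would then define a pattern $P_\eta$ of $T$ that $\beta$ does not contradict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]\ \newline
\emph{Response to axioms.} The empty assignment refutes the empty DNF, so the answer to it is 0. A clause of $\tau(A,b)$ follows from the constraints of one piece. So any local assignment of size $\le h$, once extended locally to the variables of the clause, satisfies one of its literals. The answer to the clause is therefore 1, and the adversary is for $\tau(A,b)$.

\smallskip
\noindent\emph{Response to inferences.} Suppose that all lines of $\pi$ are switched. Let the conclusion of an inference be refuted by $\alpha$, where $|\alpha|\le h$. Extend $\alpha$ locally to the set $X$ from (R). The extension still refutes the conclusion, so it satisfies none of its terms. By (R), there is a premise each of whose terms is either falsified or a term of the conclusion. The extension refutes this premise, and by Lemma \ref{l:shrink} the answer to it is 0.

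Thus the adversary is caught only if some line is not switched. This has probability at most
\[2|\pi|e^{-\lambda}\le2e\,|\pi|\exp\bigl(-r/(16\kappa^w)\bigr)\le6\,|\pi|\,2^{-r/2^{cdk}}.\]

\noindent\emph{Efficiency.} There are $N^{O(r)}$ assignments of size at most $h+k$ and $N^{O(r)}$ sets of at most $r/2$ pieces. Given $\omega$, Gaussian elimination determines which of these assignments are local in time $N^{O(r)}$. The answer to $F$ then takes one table lookup for each $\alpha$ of size at most $h$ and each term of $F$. The total size is $\poly(N^r,m')$.
\end{proof}

\end{document}
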